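\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\oC}{\mathbb{C}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bref}[1]{\textup{\textbf{\ref{#1}}}}

\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{lemma}[subsubsection]{Lemma}

\begin{document}

\title[Quantum queries without inverses]{Quantum queries without
  inverses: amplitude amplification, certification, and tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

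\begin{abstract}
  For a $d$-dimensional state prepared by a black-box unitary that can
  only be run forward, we find the query complexity of amplitude
  amplification: it is $\Theta(\min\{1/a^2,d/a\})$ for a flagged
  component of amplitude $a$.  We also show that certifying the state
  to accuracy $a$ takes $\Theta(\min\{1/a^2,\sqrt d/a\})$ queries, and
  that the least mean infidelity of tomography with $n$ queries is
  asymptotic to $d/(d+n+n^2/d^2)$ as $d\to\infty$, uniformly in $n$.
  The main tool is the spectrum of Jucys--Murphy elements of the
  walled Brauer algebra, whose resolvent defines a quantity that grows
  by at most one per query.
\end{abstract}

\maketitle

\section{Introduction}
We consider quantum algorithms whose input is a state
$\psi=Ue_0\in\oC^d$, given by a black box that applies the unitary
$U$.  If $U^{-1}$ is also available, the box is much more useful than
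copies of $\psi$.  Amplitude amplification extracts a flagged
component of norm $a$ with $O(1/a)$ queries instead of $1/a^2$
copies~\cite{BHMT}, and tomography to accuracy $\varepsilon$ takes
$\widetilde O(d/\varepsilon)$ queries instead of $d/\varepsilon^2$
copies~\cite{ACGN}.  When $U$ is a physical process, however, usually
only \emph{forward} queries are possible, and simulating one call to
$U^{-1}$ costs $\Theta(d^2)$ of them~\cite{CMLZW,OYM,CYZ}.

Tang and Wright~\cite{TW} proved that forward queries give no speedup
for amplitude amplification and estimation once $d$ is large enough in
terms of the amplitude or accuracy.  This raised the problem of
finding the dependence on $d$.  Chen~\cite{Ch} gave a forward
tomography algorithm with
$O(\min\{d/\varepsilon^2,d^{3/2}/\varepsilon\})$ queries.  It yields
amplification with $O(\min\{1/a^2,d^{3/2}/a\})$ queries, which is the
best bound known to us.  We know of no matching lower bound for either
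task.  We prove the following results.
\begin{itemize}
\item[(i)] Amplitude amplification with a flag qubit takes
  $\Theta(\min\{1/a^2,\;d/a\})$ forward queries
  (Theorem~\bref{Thm:amp}).
\item[(ii)] Deciding whether $\psi$ is a given state or is at trace
  distance at least $a$ from it takes
  $\Theta(\min\{1/a^2,\;\sqrt d/a\})$ forward queries
  (Theorem~\bref{Thm:cert}).
\item[(iii)] The optimal mean infidelity of tomography with $n$
  forward queries is
  \[
    \bigl(1+O(d^{-1/4})\bigr)\,\frac{d}{d+n+n^2/d^2}
  \]
  (Theorem~\bref{Thm:tom}).  With bounded error, Chen's query bound is
  optimal (Theorem~\bref{Thm:tom2}).
\end{itemize}
The optimal infidelity from $N$ copies is $(d-1)/(N+d)$~\cite{Ha}.
Thus, in (i) and (iii), $n$ forward queries are worth $n+n^2/d^2$
copies, and in (ii) they are worth $n+n^2/d$.  The lower bounds allow
adaptive and controlled queries; the algorithms need neither.
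Distinguishing states without inverses is also the subject
of~\cite{WCC}, and we make no priority claim for~(ii).

The method comes from the walled Brauer algebra, which centralizes the
unitary group on mixed tensors~\cite{BCHLLS}.  We take three ideas, in
their classical limit, from the treatment of the quantum version by
Semikhatov and Tipunin~\cite{ST}.  A Jucys--Murphy element changes by
the contraction $\EE$ when its strand passes a strand of the opposite
color.  Its spectrum is given by the positions of added and removed
boxes.  Sums over these positions are evaluated by partial fractions.
Our observation is that a query performs exactly this passage of
strands, and that the absence of inverses bounds the spectrum from
below.  The resolvent of the Jucys--Murphy element is then a positive
quadratic form, and it measures the progress of an algorithm.

Several other ingredients have known sources.  We use the polynomial
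method~\cite{BBCMW} and a hybrid argument~\cite{BBBV}.  Circuits were
differentiated with respect to the oracle in~\cite{OYM}, and queries
to a random unitary were tracked by Young diagrams
in~\cite{CYZ,GYMO,FLMNW}.  Our algorithms use the conjugation
procedure of~\cite{MSM}.  Their probe states are relatives of the
squeezed and twin Fock states of interferometry~\cite{YMK,HB} and of
the states used to transmit a spatial direction~\cite{BBBMT,PS}.

In Sec.~\ref{sec:JM}, we relate queries to Jucys--Murphy elements.
Section~\ref{sec:law} contains the resulting conservation law, and
Sec.~\ref{sec:amp} applies it to amplification and certification and
gives the matching algorithms.  Tomography is treated in
Sec.~\ref{sec:tom}.  The classical formulas that we need are collected
in the appendices.

\section{Forward queries and Jucys--Murphy elements}\label{sec:JM}
We regard the state of an algorithm as a function of the oracle, and
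let Jucys--Murphy elements act on such functions.

\subsection{Algorithms}\label{model}
Let $e_0,\dots,e_{d-1}$ be the standard basis of $\oC^d$.  An
algorithm works in a finite-dimensional space
$\HH=(\oC^d\otimes\HH')\oplus\HH''$, and a query is
$Q(U)=(U\otimes1)\oplus1$.  Its states are
\[
  \Psi_{t+1}(U)=A_{t+1}Q(U)\Psi_t(U),\qquad 0\le t<n,
\]
where the unit vector $\Psi_0$ and the unitaries $A_t$ do not depend
on $U$.  Randomness and intermediate measurements are included by
purification.  The coordinates of $\Psi_t$ are polynomials of degree
at most $t$ in the entries of $U$, with no complex conjugates.  For
$x\in\HH$, we write $x[j]=(e_j^*\otimes1)x\in\HH'$, ignoring the
$\HH''$ component.

\subsubsection{}\label{conj}
Because $\Lambda^{d-1}U\cong\det U\cdot\overline U$, any
subrepresentation of $U^{\otimes p}\otimes\overline U{}^{\otimes q}$
can be applied, up to a global phase, with $p+(d-1)q$ parallel forward
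queries~\cite{MSM}.

\subsection{Jucys--Murphy elements}
Fix $k\ge1$.  Let $\RR\subset L^2(\UU(k))$ be the span of the matrix
coefficients of finite-dimensional representations.  Let
$\PP\subset\RR$ be the polynomials in the entries of $W\in\UU(k)$, and
$\PP_n$ those of degree at most $n$.  The operators
\[
  (L_{ij}f)(W)=\frac{d}{d\tau}\Big|_{\tau=0}f\bigl((1+\tau e_{ji})W\bigr)
\]
represent $g\ell(k)$ on $\RR$, and $L_{ij}^*=L_{ji}$.  The space
$\PP_n$ is the sum of the isotypic components whose highest weight
$\lambda$ satisfies $\lambda_k\ge0$ and $|\lambda|\le n$.  On
$\oC^k\otimes\RR$, we define the self-adjoint operators
\[
  J=\sum_{i,j}e_{ji}\otimes L_{ij},\qquad
  \Jb=\sum_{i,j}e_{ij}\otimes L_{ij}.
\]
Then $J$ and $-\Jb$ are the Jucys--Murphy elements of one extra strand
carrying the natural representation or its dual.

\begin{lemma}\label{spectrum}
  On the isotypic component of $\lambda$, the eigenvalues of $J$ are
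  among the numbers $\lambda_i+1-i$, and those of $\Jb$ are among the
  numbers $\lambda_i+k-i$.  In particular, $k+J\ge1$ and
  $0\le\Jb\le n+k$ on $\oC^k\otimes\PP_n$.
\end{lemma}
Indeed, the quadratic Casimir element acts on $V_\lambda$ by
$C(\lambda)=\sum_i\lambda_i(\lambda_i+k+1-2i)$.  Hence $2J$ acts on
$V_{\lambda+\Box_i}\subset\oC^k\otimes V_\lambda$ by
$C(\lambda+\Box_i)-C(\lambda)-k$, and $-2\Jb$ acts on
$V_{\lambda-\Box_i}\subset(\oC^k)^*\otimes V_\lambda$ by
$C(\lambda-\Box_i)-C(\lambda)-k$.

\subsubsection{}
For $x\in\oC^k\otimes\PP\otimes\mathscr K$, with any
finite-dimensional Hilbert space $\mathscr K$, we can therefore set
\begin{equation}\label{Phi}
  \Phi(x)=\ip{x}{(k+J)^{-1}x}
  =\max_{y\ne0}\frac{|\ip yx|^2}{\ip y{(k+J)y}},
\end{equation}
where $y$ ranges over the same space.  The form $\Phi$ is additive
over orthogonal decompositions of $\mathscr K$.  It does not increase
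under contractions of $\mathscr K$ that are independent of~$W$.

\subsection{Crossing the wall}
Consider $\oC^k\otimes\RR\otimes\oC^k$, possibly tensored with an
auxiliary space.  Let $\Wh$ be the unitary operator that applies $W$
to the last factor $\oC^k$.  Set
\[
  \Omega f=\sum_je_j\otimes f\otimes e_j,\qquad \EE=\Omega\Omega^*.
\]
The Leibniz rule gives
\begin{equation}\label{Leibniz}
  [L_{ij},\Wh]=e_{ji}\Wh,
\end{equation}
with $e_{ji}$ acting on the last factor.  Hence $[J,\Wh]=\EE\Wh$, or
\begin{equation}\label{wall}
  \Wh J\Wh^{-1}=J-\EE.
\end{equation}
This is the classical counterpart of the recursion for Jucys--Murphy
elements in~\cite{ST}.

\begin{lemma}\label{key}
  If $x$ and $y$ are polynomial, then
  \[
    |\ip y{\Wh x}|^2\le\ip y{(k+J-\EE)y}\;\Phi(x),
  \]
  and the first factor on the right is nonnegative.
\end{lemma}
To see this, write $\Wh^{-1}y=y'+y''$, with $y'$ polynomial and $y''$
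orthogonal to all polynomials.  The operator $J$ respects this
decomposition.  Multiplication by an entry of $W^{-1}$ removes one
box, so the highest weights occurring in $y''$ have $\lambda_k=-1$.
By~\bref{spectrum}, $\ip{y''}{(k+J)y''}\ge0$.  Using~\eqref{wall}, we
obtain
\[
  0\le\ip{y'}{(k+J)y'}\le\ip y{(k+J-\EE)y}.
\]
Since $\ip y{\Wh x}=\ip{y'}x$, the lemma follows from~\eqref{Phi}.

\subsubsection{Closed loops}
Let $P$ be an orthogonal projector of rank $k-1$ in $\oC^k$, and set
$\Omega_Pf=\sum_je_j\otimes f\otimes Pe_j$.  Then
$\Omega_P^*\Omega_P=\Omega^*\Omega_P=k-1$ and
$\Omega_P^*J\Omega_P=\sum_{i,j}P_{ji}L_{ij}$.  The last operator
counts the degree in $PW$, so it lies between $0$ and $n$ on $\PP_n$.
Hence, on $\PP_n$,
\begin{equation}\label{loops}
  \Omega_P^*(k+J)\Omega_P\le k^2+n,\qquad
  \Omega_P^*(k+J-\EE)\Omega_P\le k+n.
\end{equation}

\section{A conservation law}\label{sec:law}
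We fix an $n$-query algorithm and an integer $k$ with $2\le k\le d-1$.
We identify $\oC^k$ with $\Gamma=\operatorname{span}(e_1,\dots,e_k)$
and let $\UU(k)$ act trivially on $\Gamma^\perp$.  Norms of functions
of $W\in\UU(k)$ are $L^2$ norms for the Haar probability measure.

\subsection{The response vector}
For $R\in\UU(d)$, the oracles $RW$ with $W\in\UU(k)$ all prepare the
state $Re_0$.  The response of the algorithm to a change of this state
is $\xi_t=\sum_{j=1}^ke_j\otimes\xi_{t,j}\in\oC^k\otimes\PP_t\otimes\HH$,
where
\[
  \xi_{t,j}(W)=\frac{d}{d\tau}\Big|_{\tau=0}
  \Psi_t\bigl(R(1+\tau e_je_0^*)W\bigr).
\]

\begin{Thm}\label{Thm:law}
  For every algorithm and every $R$, we have $\Phi(\xi_t)\le t$.
\end{Thm}

\subsection{Proof}
We have $\xi_0=0$.  Since $e_je_0^*W=e_je_0^*$, differentiation gives
\[
  \xi_{t+1}=A_{t+1}Q(R)\bigl(Q(W)\xi_t+\Omega f_t\bigr),\qquad
  f_t(W)=\Psi_t(RW)[0],\quad\|f_t\|\le1.
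\]
The unitary $A_{t+1}Q(R)$ preserves $\Phi$.  On the complement of
$\Gamma\otimes\HH'$ in $\HH$, the operator $Q(W)$ is the identity and
$\Omega f_t$ has no component.  On $\Gamma\otimes\HH'$, the component
$x$ of $\xi_t$ is replaced by $\Wh x+\Omega f_t$.  For polynomial $y$,
Lemma~\bref{key} and the Cauchy--Schwarz inequality give
\begin{align*}
  |\ip y{\Wh x+\Omega f_t}|
  &\le\ip y{(k+J-\EE)y}^{1/2}\Phi(x)^{1/2}+\ip y{\EE y}^{1/2}\|f_t\|\\
  &\le\ip y{(k+J)y}^{1/2}\bigl(\Phi(x)+\|f_t\|^2\bigr)^{1/2}.
\end{align*}
By~\eqref{Phi}, $\Phi(\xi_{t+1})\le\Phi(\xi_t)+1$.  This proves the
theorem.

\subsubsection{Example}
If the algorithm prepares $\psi^{\otimes n}$, then $\xi_n$ does not
depend on $W$ and $\|\xi_n\|^2=kn$.  Hence $J\xi_n=0$ and
$\Phi(\xi_n)=n$, so the bound is attained.

\subsection{A family of rotations}\label{family}
Fix $0<a<1$ and set $c=\sqrt{1-a^2}$, so that $1-c\le a^2$.  For a
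unit vector $\varphi\in\Gamma$, let
\[
  R_\varphi=1+(c-1)(e_0e_0^*+\varphi\varphi^*)
  +a(\varphi e_0^*-e_0\varphi^*).
\]
This is a unitary with $R_\varphi e_0=ce_0+a\varphi$.  We regard
$\Psi_t=\Psi_t(R_\varphi W)$ as a function of $\varphi$ with values in
the unit sphere of $\PP_t\otimes\HH$.  We write $\Av$ for the uniform
average over $\varphi$.

\subsubsection{}
Let $P=1-\varphi\varphi^*$ on $\Gamma$.  The vector fields
$Z_j=\sum_iP_{ij}\,\partial/\partial\varphi_i$ and their conjugates
$\Zb_j$ are tangent to the sphere, and
\begin{equation}\label{parts}
  \Av\,Z_jh=(k-1)\,\Av\,\overline\varphi_jh,\qquad
  \Av\,\Zb_jh=(k-1)\,\Av\,\varphi_jh
\end{equation}
for smooth $h$.  Indeed, the rotation fields
$T_{ij}=\varphi_i\,\partial/\partial\varphi_j
-\overline\varphi_j\,\partial/\partial\overline\varphi_i$
satisfy $\Av\,T_{ij}h=0$, and
$Z_j=\sum_i(\overline\varphi_iT_{ij}-\overline\varphi_jT_{ii})$ on the
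sphere.  Integrating by parts gives~\eqref{parts}.

\begin{lemma}\label{div}
  The following bounds hold for every $\varphi$.
  \begin{enumerate}
  \item $\bigl(\sum_j\|\Zb_j\Psi_t\|^2\bigr)^{1/2}\le\sqrt2\,an$ for
    $t\le n$.
  \item If $Y=(Y_1,\dots,Y_k):\HH\to\oC^k\otimes\mathscr K$ is a
    contraction, then
    \[
      \Bigl\|\sum_jY_jZ_j\Psi_n\Bigr\|\le a\sqrt{n(k^2+n)}+a^2(n+k).
    \]
  \item $\bigl\|\sum_{j=1}^k(Q(W)Z_j\Psi_t)[j]\bigr\|\le3a(n+k)$ for
    $t<n$.
  \end{enumerate}
\end{lemma}

\subsubsection{Proof of~\bref{div}}
Set $\eta_j=Pe_j$.  Then
\[
  \Zb_jR_\varphi=\bigl((c-1)\varphi-ae_0\bigr)\eta_j^*,\qquad
  Z_jR_\varphi=a\,\eta_je_0^*+(c-1)\eta_j\varphi^*.
\]
The vector $(c-1)\varphi-ae_0$ has squared norm $2(1-c)\le2a^2$, and
$\sum_j\eta_j\eta_j^*=P$.  Each query therefore increases the
left-hand side of~(1) by at most $\sqrt2\,a$, which proves~(1).

Because $R_\varphi\eta_j=\eta_j$, the chain rule gives
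\begin{equation}\label{chain}
  Z_j\Psi_t=a\sum_iP_{ij}\,\xi_{t,i}
  +(c-1)\sum_{i,l}P_{ij}\,\overline\varphi_lL_{li}\Psi_t,
\end{equation}
where $\xi_t$ is the response vector for $R=R_\varphi$.

In~(2), the first term of~\eqref{chain} contributes
$a\,\Omega_P^*Y\xi_n$.  For $f\in\PP_n\otimes\mathscr K$, it follows
from \eqref{Phi}, \eqref{loops}, and~\bref{Thm:law} that
\[
  |\ip{\Omega_Pf}{Y\xi_n}|^2\le(k^2+n)\,n\,\|f\|^2.
\]
The second term contributes $(c-1)\varphi^*\Jb PY\Psi_n$, whose norm
is at most $a^2(n+k)$ by~\bref{spectrum}.  This proves~(2).

In~(3), let $x$ and $\Psi'$ be the components of $\xi_t$ and $\Psi_t$
in $\Gamma\otimes\HH'$.  The first term of~\eqref{chain} contributes
$a\,\Omega_P^*\Wh x$.  Its norm is at most $a\sqrt{n(k+n)}$,
by~\bref{key} with $y=\Omega_Pf$, together with \eqref{loops}
and~\bref{Thm:law}.  By~\eqref{Leibniz}, the second term contributes
\[
  (c-1)\bigl(\varphi^*\Jb P\Wh\Psi'-(k-1)\varphi^*\Wh\Psi'\bigr),
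\]
of norm at most $a^2(n+2k)$.  The two bounds add up to at most
$3a(n+k)$.

\section{Amplification and certification}\label{sec:amp}

\subsection{The problems}
Throughout this section, $d\ge3$ and $0<a\le1/5$.

In \emph{amplitude amplification}, we are given a subspace of
dimension $k$ with projector $\Pi$, and are promised that
$\|\Pi\psi\|\ge a$.  The output must be a state $\varrho$ with
$\ip\varphi{\varrho\varphi}\ge2/3$, where
$\varphi=\Pi\psi/\|\Pi\psi\|$.  A flag qubit corresponds to $k=d/2$.

In \emph{certification}, we must decide, with error probability at
most $1/3$, whether $\psi\in\oC e_0$ or $1-|\ip{e_0}\psi|^2\ge a^2$.

Composing the oracle with a fixed unitary, we can assume that the
subspace in the first problem is $\Gamma$.  For the same reason, the
choice of $e_0$ as the target in the second problem loses no
generality.  All implied constants below are absolute.

\begin{Thm}\label{Thm:amp}
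  For $2\le k\le d-1$, amplitude amplification requires
  $\Omega(\min\{1/a^2,k/a\})$ forward queries and can be done with
  $O(\min\{1/a^2,d/a\})$.  In particular, its complexity with a flag
  qubit is $\Theta(\min\{1/a^2,d/a\})$.  The algorithm reports whether
  it has succeeded, and on success it outputs $\varphi$ exactly.
\end{Thm}

\begin{Thm}\label{Thm:cert}
  The forward query complexity of certification is
  $\Theta(\min\{1/a^2,\sqrt d/a\})$.
\end{Thm}

\subsection{Proof of the lower bounds}
We use the oracles $R_\varphi W$ in~\bref{family}.  The bounds thus
hold even when the amplitude and the unflagged component are known.

\subsubsection{Amplification}
Write the final space as $\oC^d\otimes\mathscr K$, with the output in
the first factor.  Let $Y_j=e_j^*\otimes1$ for $1\le j\le k$, and let
$g=\sum_j\overline\varphi_jY_j\Psi_n$.  The fidelity averaged over
$\varphi$ and $W$ is $F=\Av\|g\|^2$.  By~\eqref{parts},
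\[
  (k-1)F=\sum_j\Av\,Z_j\ip g{Y_j\Psi_n}
  =\Av\Bigl\langle g,\sum_jY_jZ_j\Psi_n\Bigr\rangle
  +\sum_j\Av\ip{\Zb_jg}{Y_j\Psi_n}.
\]
Here $\Zb_jg=Y_j\Psi_n-\varphi_jg+\varphi^*Y\Zb_j\Psi_n$, and
\[
  \sum_j\ip{Y_j\Psi_n-\varphi_jg}{Y_j\Psi_n}=\|Y\Psi_n\|^2-\|g\|^2.
\]
Parts (1) and (2) of~\bref{div} now give
\[
  kF\le1+a\sqrt{n(k^2+n)}+a^2(n+k)+\sqrt2\,an,
\]
whence
\begin{equation}\label{Fbound}
  F\le\frac1k+a^2+a\sqrt n+\frac{4an}k.
\end{equation}
If $F\ge2/3$, then $a\sqrt n+4an/k\ge1/10$.  Therefore
\[
  n\ge\min\Bigl\{\frac1{400a^2},\,\frac k{80a}\Bigr\}.
\]

\subsubsection{Certification}\label{cert-lower}
Let $\Psi_t^0(W)=\Psi_t(W)$ be the states for the unrotated oracle,
and set $p_t=\Av\ip{\Psi^0_t}{\Psi_t}$, so that $p_0=1$.  With
$x=Q(W)\Psi^0_t$ and $y=Q(W)\Psi_t$, we have
\[
  p_{t+1}-p_t=\Av\ip x{(Q(R_\varphi)-1)y}.
\]
The term of $R_\varphi$ containing $c-1$ contributes at most $a^2$ in
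modulus.  Since $x$ does not depend on $\varphi$, Eq.~\eqref{parts}
turns the remaining term into
\[
  \frac a{k-1}\sum_{j=1}^k\Av\bigl(\ip{x[j]}{\Zb_jy[0]}
  -\ip{x[0]}{Z_jy[j]}\bigr).
\]
By parts (1) and (3) of~\bref{div},
\[
  |p_{t+1}-p_t|\le a^2+\frac{a^2}{k-1}\bigl(\sqrt2\,n+3(n+k)\bigr)
  \le9a^2\Bigl(1+\frac nk\Bigr).
\]
Suppose that the algorithm accepts the oracles $W$ with probability at
least $2/3$, and the oracles $R_\varphi W$ with probability at most
$1/3$.  Splitting the final states by the answer and using the
Cauchy--Schwarz inequality gives $|p_n|\le2\sqrt2/3$.  Hence
\[
  9a^2n\Bigl(1+\frac nk\Bigr)\ge1-\frac{2\sqrt2}3,
\]
and $n=\Omega(\min\{1/a^2,\sqrt k/a\})$.  We take $k=d-1$.

\subsection{Proof of the upper bounds}
Set $D=d-1$.  In both problems, we can write
$\psi=\cos\theta\,\chi+\sin\theta\,\varphi$ with orthonormal $\chi$
and $\varphi$ and $0\le\theta\le\pi/2$.  In amplification,
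$\varphi\in\Gamma$ and $\chi\perp\Gamma$; in certification,
$\chi\in\oC e_0$.  Then
\[
  \psi=e^{\theta h}\chi,\qquad h=\varphi\chi^*-\chi\varphi^*.
\]
We use the same symbol for a matrix and for its action in a
representation of the Lie algebra.  For any vector $\zeta$ of a
unitary representation, Taylor's formula gives
\begin{equation}\label{Taylor}
  \|e^{\theta h}\zeta-\zeta-\theta h\zeta\|
  \le\tfrac12\theta^2\|h^2\zeta\|.
\end{equation}

\subsubsection{Doubling}\label{doubling}
For each $p=1,2,4,\dots$, we construct a test with at most $2p$
queries.  It fires with probability $P_p$, where
\begin{equation}\label{test}
  \sqrt{P_p}\ge\theta\sigma_p-2(\theta\sigma_p)^2,\qquad
  \sigma_1\le2,\quad\sigma_{2p}\le2\sigma_p,\quad\sigma_p\to\infty.
\end{equation}
Firing means that $\varphi$ is produced, or that $\psi\notin\oC e_0$
is established.

We first measure the relevant projector on one copy of $\psi$.  We
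then run the tests up to the first $p$ with $a\sigma_p\ge1/8$.
Suppose that $\sin\theta\ge a$.  If $\theta>1/8$, the first
measurement fires with probability at least $\sin^2(1/8)$.  Otherwise,
one of the tests has $1/8\le\theta\sigma_p\le1/4$, and it fires with
probability at least $(3/32)^2$.  A constant number of repetitions
then solves the problem.  The total cost is of the order of the last
$p$.

\subsubsection{Amplification}
Let $q=\lfloor p/D\rfloor$, and take the representation $H_{p,q}$ with
its zonal vectors $\zeta_x$, defined in~\bref{zonal}.
By~\bref{conj}, we can prepare $\zeta_\psi=U\zeta_{e_0}$ with
$p+Dq\le2p$ queries.  Restrict $H_{p,q}$ to $\UU(\Gamma)$, and measure
the projector $\Pi_1$ onto the isotypic component
$\Gamma\otimes\mathscr M$ of the natural representation.

The stabilizer of $\varphi$ in $\UU(\Gamma)$ fixes $\zeta_\psi$, and
its fixed vectors in $\Gamma$ are the multiples of $\varphi$.  Hence
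$\Pi_1\zeta_\psi\in\varphi\otimes\mathscr M$.  If the test fires, the
first factor is exactly $\varphi$.

It remains to check~\eqref{test}.  Set $\zeta=\zeta_\chi$, so that
$\zeta_\psi=e^{\theta h}\zeta$.  The vector $\zeta$ is
$\UU(\Gamma)$-invariant.  The vectors $(\varphi\chi^*)\zeta$ and
$(\chi\varphi^*)\zeta$ lie in the isotypic components of the natural
representation and of its dual.  Therefore $\Pi_1\zeta=0$ and
$\Pi_1h\zeta=(\varphi\chi^*)\zeta$.

Compare the coefficients of $\theta^2$ and $\theta^4$
in~\eqref{zonal-f}.  Dropping negative terms from the second
coefficient, we find
\[
  \|h\zeta\|^2=p+q+\frac{2pq}D,\qquad
  \frac{\|h^2\zeta\|^2}{24}
  \le\frac{(p+q)^2}8+\frac{(p+q)pq}{2D}+\frac{p^2q^2}{2D^2}
  =\frac{\|h\zeta\|^4}8.
\]
Moreover,
\[
  \|(\varphi\chi^*)\zeta\|^2-\|(\chi\varphi^*)\zeta\|^2
  =\ip\zeta{(\chi\chi^*-\varphi\varphi^*)\zeta}=p-q.
\]
It follows that
\[
  \sigma_p^2:=\|\Pi_1h\zeta\|^2=p\Bigl(1+\frac qD\Bigr),\qquad
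  \|h\zeta\|^2\le2\sigma_p^2,\qquad
  \|h^2\zeta\|\le2\sqrt3\,\sigma_p^2.
\]
Now \eqref{Taylor} gives the first inequality in~\eqref{test}.  The
other conditions hold because $\sigma_1=1$ and
$\lfloor2p/D\rfloor\le2q+1$.  Finally,
$\sigma_p^2\ge\max\{p,p^2/D^2\}$, so the last $p$ in~\bref{doubling}
is $O(\min\{1/a^2,d/a\})$.  This proves~\bref{Thm:amp}.

\subsubsection{Certification}
In the symmetric power $S^{2p}\oC^d$, prepare the maximally mixed
state on the subspace with exactly $p$ particles in the mode $e_0$.
Apply $U^{\otimes2p}$ and count the particles in that mode.  The test
fires if their number is not $p$.  This never happens when
$\psi\in\oC e_0$.

We have $U=e^{\theta h}U'$, where $U'$ preserves $\oC e_0$ and hence
the input state.  That state is a uniform mixture of occupation-number
vectors $\zeta$ for an orthonormal basis containing $\chi$ and
$\varphi$.  The occupation $m$ of $\varphi$ has the moments
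\[
  \Av m=\frac pD,\qquad \Av\,m(m-1)=\frac{2p(p-1)}{D(D+1)},
\]
where $\Av$ now refers to this mixture.  Thus
$\operatorname{Var}m\le p^2/D^2+p/D$.

The vector $h\zeta$ lies in the firing subspace, while $\zeta$ is
orthogonal to it.  With $b=p(m+1)+m(p+1)$, we have $\|h\zeta\|^2=b$
and
\[
  \|h^2\zeta\|^2=p(p-1)(m+1)(m+2)+m(m-1)(p+1)(p+2)+b^2\le3b^2.
\]
Set $\sigma_p^2=\Av b=p+(2p+1)p/D$.  Then
\[
  \Av b^2=\sigma_p^4+(2p+1)^2\operatorname{Var}m\le5\sigma_p^4.
\]
Applying \eqref{Taylor} in mean square over the mixture, and using
$\sqrt{15}/2<2$, we obtain~\eqref{test}.  Since
$\sigma_p^2\ge\max\{p,p^2/D\}$, the last $p$ is
$O(\min\{1/a^2,\sqrt d/a\})$.  This proves~\bref{Thm:cert}.

\section{Tomography and the resolvent of Jucys--Murphy elements}
\label{sec:tom}
In this section, the algorithm outputs a classical description of a
unit vector $\widehat\psi$.  Let $\delta(n,d)$ be the infimum, over
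$n$-query algorithms, of the expected infidelity
$1-|\ip{\widehat\psi}{Ue_0}|^2$ for the worst $U$.  We use the
notation of Sec.~\ref{sec:JM} with $k=d$.

\begin{Thm}\label{Thm:tom}
  Uniformly in $n\ge0$ and $d\ge2$,
  \[
    \delta(n,d)=\bigl(1+O(d^{-1/4})\bigr)\,\frac d{d+n+n^2/d^2}.
  \]
  More precisely, for $d\ge4$, with $s=d-2$ and $n'=n+d+1$,
  \begin{equation}\label{explicit}
    \delta(n,d)\ge\Bigl(1+\frac2{\sqrt s}\Bigr)^{-2}
    \frac s{n'+n'^2/(s(s-1))}.
  \end{equation}
  This bound also holds on average over Haar-random $U$.
\end{Thm}

\subsection{Proof of the lower bound}
We reduce the problem to the norm of an explicit matrix, and bound
that norm by a Schur test whose weights are resolvents.

\subsubsection{}\label{sos}
The probability (or density) of each outcome is a sum of terms
$|f(U)|^2$ with $f\in\PP_n$.  The space $\PP_n$ is invariant under
translations, so for a given outcome we can assume that
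$\widehat\psi=e_0$.  Hence the Haar-averaged infidelity is at least
$1-\|T\|^2$, where $T:\PP_n\to\PP_{n+1}$ is multiplication by
$U_{00}$.

\subsubsection{}
We use the notation $\ell_i$, $m_j$, and $w_i$
of~\bref{GT}.  Decompose $\PP_n$ by the highest weight $\lambda$ and
by the types $\mu$ and $\mu'$ for the right and left actions of
$\UU(d-1)$.  The operator $T$ preserves $\mu$ and $\mu'$, and sends
$\lambda$ to the weights $\nu=\lambda+\Box_i$.  By~\bref{GT} and Schur
orthogonality, the corresponding block has squared norm
\[
  w_i(\lambda,\mu)\,w_i(\lambda,\mu')\,\frac{\dim V_\lambda}{\dim V_\nu}.
\]
Let $\ell'_j=\nu_j+d-j$.  Weyl's dimension formula gives
\begin{equation}\label{wbar}
  w_i(\lambda,\mu)\frac{\dim V_\lambda}{\dim V_\nu}
  =\frac{\prod_j(\ell'_i-m_j)}{\prod_{j\ne i}(\ell'_i-\ell'_j)}
  =:\overline w_i(\nu,\mu).
\end{equation}
The last expression defines $\overline w_i$ for all $i$, and it is
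nonnegative by interlacing.

Let $T_\mu$ be the scalar matrix with entries
$(w_i(\lambda,\mu)\overline w_i(\nu,\mu))^{1/2}$, where
$\lambda\succ\mu$ are partitions and $|\lambda|\le n$.  The matrix of
block norms of $T$ is the entrywise geometric mean of $T_\mu$ and
$T_{\mu'}$.  By the Cauchy--Schwarz inequality,
$\|T\|\le\max_\mu\|T_\mu\|$.  We fix $\mu$ and omit it from the
notation for the weights.

\subsubsection{}
The matrix elements of the resolvents of $d+J$ and $\Jb$ are,
by~\bref{pf},
\begin{align*}
  g_\lambda(z)&=\sum_i\frac{w_i(\lambda)}{z+\ell_i+1}
  =\frac{\prod_j(z+m_j)}{\prod_i(z+\ell_i+1)},\\
  \overline g_\nu(z)&=\sum_i\frac{\overline w_i(\nu)}{z+\ell'_i}
  =\frac{\prod_j(z+m_j)}{\prod_i(z+\ell'_i)}.
\end{align*}
Each family of weights sums to $1$, and
\[
  X:=\sum_iw_i(\lambda)(\ell_i+1)=|\lambda|-|\mu|+d.
\]
We choose the spectral parameters
\[
  v=1+\frac{|\mu|}s,\qquad\rho=\sqrt{1+\frac sv},\qquad u=\rho v.
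\]
For $\nu=\lambda+\Box_i$, we then have
\begin{equation}\label{ratio}
  \frac{\overline g_\nu(u)}{g_\lambda(u)}
  =\prod_{j\ne i}\Bigl(1+\frac1{u+\ell_j}\Bigr)
  \ge\prod_{j=2}^{d-1}\Bigl(1+\frac1{u+\ell_j}\Bigr)
  \ge1+\frac s{u+v}=\rho.
\end{equation}
The first inequality holds because every factor exceeds $1$ and the
factor with $j=d$ is the largest.  The second is~\bref{loop-ineq},
together with $\lambda_2+\dots+\lambda_{d-1}\le|\mu|$.

\begin{lemma}\label{schur}
  Let $\Delta=\sqrt{v+s}-\sqrt v$.  Then
  \[
    \|T_\mu\|^2\le1-\frac{\Delta^2}{v+n-|\mu|+d}.
  \]
\end{lemma}

\subsubsection{Proof of~\bref{schur}}
Set $\tau=u-v$ and $r(x)=(x+u)/(x+v)$.  For a vector $f=(f_\lambda)$,
the Cauchy--Schwarz inequality gives
\[
  |(T_\mu f)_\nu|^2\le
  \Bigl(\sum_i\frac{\overline w_i(\nu)}{r(\ell'_i)}\Bigr)
  \sum_{\lambda=\nu-\Box_i}w_i(\lambda)\,r(\ell_i+1)\,|f_\lambda|^2.
\]
The first factor is $1-\tau\overline g_\nu(u)$.  By~\eqref{ratio}, it
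is at most $1-\tau\rho g_\lambda(u)$ for every $\lambda$ in the second
sum.  In particular, the latter number is nonnegative.  Summing over
$\nu$, we obtain
\begin{equation}\label{product}
  \|T_\mu\|^2\le\max_\lambda\,
  \bigl(1-\tau\rho g_\lambda(u)\bigr)\bigl(1+\tau g_\lambda(v)\bigr).
\end{equation}

Write $x_i=\ell_i+1>0$.  Expanding $1/(z+x_i)$ around the mean $X$
gives the exact identity
\[
  g_\lambda(z)=\frac1{z+X}+\frac{S(z)}{z(z+X)^2},\qquad
  S(z)=\sum_iw_i(\lambda)(x_i-X)^2\frac z{z+x_i}.
\]
Clearly, $0\le S(v)\le S(u)$.  Set $B=v+X$ and
$y=\tau S(u)/(v(u+X))\ge0$.  Using $u=\rho v$ and
$u-\tau\rho=v-\Delta^2$, we find
\[
  1+\tau g_\lambda(v)\le\frac{(u+X)(B+y)}{B^2},\qquad
  1-\tau\rho g_\lambda(u)=\frac{B-\Delta^2-y}{u+X}.
\]
Since $(B+y)(B-\Delta^2-y)\le B^2-B\Delta^2$, the product
in~\eqref{product} is at most $1-\Delta^2/B$.  The lemma follows
because $X\le n-|\mu|+d$.

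\subsubsection{}
It remains to optimize over $M=|\mu|/s\ge0$.  Put
$\omega=(\sqrt{M+s}+\sqrt M)^2/s$, so that
$4M=s(\omega-1)^2/\omega$.  Because $v=M+1$,
\[
  \frac1\Delta=\frac{\sqrt{v+s}+\sqrt v}s
  \le\Bigl(1+\frac2{\sqrt s}\Bigr)\sqrt{\frac\omega s},\qquad
  v+n-|\mu|+d=n'-(s-1)M.
\]
Finally,
\[
  \omega\bigl(n'-(s-1)M\bigr)=n'\omega-\frac{s(s-1)}4(\omega-1)^2
  \le n'+\frac{n'^2}{s(s-1)}.
\]
With~\bref{schur}, this proves~\eqref{explicit}.  The right-hand side
of~\eqref{explicit} is $(1+O(d^{-1/2}))\,d/(d+n+n^2/d^2)$, uniformly
in~$n$.

\subsection{Proof of the upper bound}
\subsubsection{}
Choose an integer $M\ge0$ with $\beta=n-dM\ge0$, and a polynomial $K$
of degree at most $M$.  On the unit sphere of $\oC^d$, consider
\[
  f_\psi(x)=(x^*\psi)^\beta\,K\bigl(1-|x^*\psi|^2\bigr).
\]
These functions lie in
$\bigoplus_{q=0}^MH_{\beta+q,q}\subset L^2(S^{2d-1})$, which is a
subrepresentation of
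$U^{\otimes(\beta+M)}\otimes\overline U{}^{\otimes M}$.  Since
$f_\psi=Uf_{e_0}$, the normalized state $f_\psi$ can be prepared with
$n$ queries.  We measure the position $x$ and output it.

For every $U$, the infidelity $y$ then has density proportional to
$K(y)^2y^{d-2}(1-y)^\beta$ on $[0,1]$.  By~\bref{jacobi}, for any
nonzero real sequence $(c_q)$ supported in $[0,M]$, there is a choice
of $K$ with mean infidelity
\begin{equation}\label{rayleigh}
  \frac{\sum_{q\ge0}\bigl(\sqrt{A_q}\,c_q
    -\sqrt{C_{q+1}}\,c_{q+1}\bigr)^2}{\sum_qc_q^2}.
\end{equation}
The choice $M=0$ gives $(d-1)/(n+d)$, which proves the upper bound for
$n\le d^{3/2}$.

\subsubsection{}
Let $n>d^{3/2}$, and set
\[
  \kappa=\frac n{d^2},\qquad M_*=\frac{d\kappa^2}{2\kappa+1},\qquad
  M=\lfloor M_*\rfloor,\qquad\eta=d^{-1/4}.
\]
Then
\[
  \beta\ge n\,\frac{\kappa+1}{2\kappa+1}\ge\frac n2,\qquad
  \Delta_*:=\sqrt{M_*+d}-\sqrt{M_*}=\sqrt{\frac d{2\kappa+1}}.
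\]
We also have $M_*+d=O(\beta d^{-1/2})$ and
$\Delta_*\ge d/(2\sqrt{M_*+d})$.

Let $I$ be the set of integers $q$ with $(1-\eta)M_*-1<q\le M_*$.
These are nonnegative, and $|I|+1\ge\eta(M_*+1)$.  Take $(c_q)$ to be
the normalized lowest Dirichlet sine mode on $I$, for which
\[
  \sum_q(c_q-c_{q+1})^2\le\frac{\pi^2}{(|I|+1)^2}.
\]
The formulas in~\bref{jacobi} give
\[
  C_{q+1}\le\frac{q+1}\beta,\qquad
  \frac{A_q}{C_{q+1}}=\frac{q+d-1}{q+1}\bigl(1+O(d/\beta)\bigr)\ge1.
\]
For $q\in I$, we have $q+1>(1-\eta)M_*$, and therefore
\[
  \sqrt{q+d-1}-\sqrt{q+1}\le\frac{\Delta_*}{\sqrt{1-\eta}}.
\]
By the triangle inequality, the square root of~\eqref{rayleigh} is at
most
\[
  \frac1{\sqrt\beta}\Bigl(\frac{\Delta_*}{\sqrt{1-\eta}}
  +O\Bigl(\frac{d\sqrt{M_*+d}}\beta\Bigr)
  +\frac\pi{\eta\sqrt{M_*+1}}\Bigr).
\]
The second and third terms in the brackets are $O(d^{-1/2}\Delta_*)$
and $O(\eta^{-1}d^{-1/2}\Delta_*)$.  Thus
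\[
  \delta(n,d)\le\bigl(1+O(d^{-1/4})\bigr)\frac{\Delta_*^2}\beta
  \le\bigl(1+O(d^{-1/4})\bigr)\frac d{n+n^2/d^2}.
\]
Since $d\le nd^{-1/2}$, this completes the proof of~\bref{Thm:tom}.

A lower bound on the mean infidelity does not by itself control
algorithms that may fail with constant probability.  We treat these
separately.

\begin{Thm}\label{Thm:tom2}
  Let $d\ge2$ and $D=d-1$.  For Haar-random $U$, an $n$-query
  algorithm achieves infidelity at most $\varepsilon^2$ with
  probability at most
  \[
    \Bigl(e^2\varepsilon^2\Bigl(1+\frac nD\Bigr)
    \Bigl(1+\frac n{D^2}\Bigr)\Bigr)^D.
  \]
  Consequently, for $\varepsilon\le1/5$, tomography to trace distance
  $\varepsilon$ with success probability $2/3$ has forward query
  complexity $\Theta(\min\{d/\varepsilon^2,d^{3/2}/\varepsilon\})$.
\end{Thm}

\subsection{Proof}
Let $H=\UU(1)\times\UU(D)$.  Write $f\in\PP_n$ as
$f(U)=\sum_\lambda\dim V_\lambda\,\tr(F_\lambda\pi_\lambda(U))$, so
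that $\|f\|^2=\sum_\lambda\dim V_\lambda\|F_\lambda\|_2^2$.  The
restriction of $V_\lambda$ to $H$ is multiplicity free.  Let
$F_\lambda^\sigma$ be the diagonal block of $F_\lambda$ for the
$H$-type $\sigma$.  By Schur orthogonality and the Cauchy--Schwarz
inequality,
\[
  \int_H|f|^2=\sum_\sigma\frac1{\dim\sigma}
  \Bigl\|\sum_\lambda\dim V_\lambda\,F_\lambda^\sigma\Bigr\|_2^2
  \le\Lambda\|f\|^2,\qquad
  \Lambda=\max_\sigma\sum_{\lambda\supset\sigma}
  \frac{\dim V_\lambda}{\dim\sigma},
\]
where $\lambda$ ranges over partitions with $|\lambda|\le n$.

A type $\sigma$ consists of a partition $\mu$ and the integer
$n_0=|\lambda|-|\mu|$.  By the Pieri rule, the corresponding
$V_\lambda$ are the summands of $V_{(\mu,0)}\otimes S^{n_0}\oC^d$.
Weyl's formula and the inequality between the arithmetic and geometric
means give
\[
  \sum_{\lambda\supset\sigma}\frac{\dim V_\lambda}{\dim\sigma}
  =\binom{n_0+D}D\frac{\prod_jm_j}{D!}
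  \le\Bigl(e\Bigl(1+\frac nD\Bigr)\Bigr)^D
  \Bigl(e\Bigl(1+\frac n{D^2}\Bigr)\Bigr)^D.
\]
By translation, the same bound holds for the integral of $|f|^2$ over
every coset of $H$.  The lines with infidelity at most $\varepsilon^2$
to a given line have measure $\varepsilon^{2D}$.  Summing over the
outcomes as in~\bref{sos} proves the first assertion.

If the success probability is at least $2/3$ and $\varepsilon\le1/5$,
it follows that
\[
  \frac nD+\frac n{D^2}+\frac{n^2}{D^3}\ge\frac1{20\varepsilon^2}.
\]
This is the stated lower bound.  The upper bound is due to
Chen~\cite{Ch}; it also follows from~\bref{Thm:tom} and Markov's
inequality.

\section{Outlook}
We have determined the cost of amplification with a flag qubit, of
certification, and of pure-state tomography when the preparing unitary
cannot be inverted.  With inverses, detecting and extracting a small
component both cost $\Theta(1/a)$ queries.  Without them, the two
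costs differ by a factor of $\sqrt d$ for $a\le1/d$, already when the
rest of the state is known.

We have not determined the complexity of amplitude \emph{estimation}.
The argument in~\bref{cert-lower}, with $k=d/2$, gives the lower bound
$\Omega(\min\{1/\varepsilon^2,\sqrt d/\varepsilon\})$ for a flag
qubit, while the upper bound in~\cite{Ch} has $d^{3/2}$ in place of
$\sqrt d$.  Amplification into a subspace of dimension $k\ll d$ also
remains open, as does the gate complexity of our algorithms.

\appendix

\section{Notation and classical formulas}

\subsection{}
Scalar products are antilinear in the first argument, and
$e_{ij}=e_ie_j^*$.  For a highest weight $\lambda$ of a unitary group,
$(\pi_\lambda,V_\lambda)$ is the irreducible representation,
$|\lambda|=\sum_i\lambda_i$, and $\lambda\pm\Box_i$ is obtained by
changing $\lambda_i$ by $\pm1$.

\subsection{Branching and Clebsch--Gordan coefficients}\label{GT}
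The restriction of $V_\lambda$ to the stabilizer $\UU(d-1)$ of $e_0$
is the multiplicity-free sum of the $V_\mu$ with $\lambda\succ\mu$,
which means $\lambda_j\ge\mu_j\ge\lambda_{j+1}$.  Set
\[
  \ell_i=\lambda_i+d-i\quad(1\le i\le d),\qquad
  m_j=\mu_j+d-j\quad(1\le j\le d-1).
\]
Map $x\in V_\mu\subset V_\lambda$ to the component of $x\otimes e_0$
in $V_{\lambda+\Box_i}$.  This map is $\sqrt{w_i(\lambda,\mu)}$ times
an isometry onto $V_\mu\subset V_{\lambda+\Box_i}$, where
\[
  w_i(\lambda,\mu)=\frac{\prod_j(\ell_i+1-m_j)}
  {\prod_{j\ne i}(\ell_i-\ell_j)}.
\]
The coefficient vanishes unless $\lambda+\Box_i\succ\mu$.
See~\cite{BL} and~\cite[Ch.~18]{VK}.

\subsection{Spherical harmonics}\label{zonal}
Let $H_{p,q}$ be the representation of $\UU(d)$ with highest weight
$(p,0,\dots,0,-q)$.  It occurs in
$U^{\otimes p}\otimes\overline U{}^{\otimes q}$ and has a unit vector
$\zeta_{e_0}$ fixed by the stabilizer of $e_0$.  We set
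$\zeta_{Ue_0}=U\zeta_{e_0}$.  The phase rotation $x\mapsto e^{it}x$
multiplies $\zeta_x$ by $e^{i(p-q)t}$.  If
$\ip\chi\psi=\cos\theta>0$, then~\cite{Fo}
\begin{equation}\label{zonal-f}
  \ip{\zeta_\chi}{\zeta_\psi}
  =(\cos\theta)^{p+q}\,{}_2F_1(-p,-q;d-1;-\tan^2\theta).
\end{equation}

\subsection{Jacobi polynomials}\label{jacobi}
Consider the orthonormal polynomials for the weight
$y^\alpha(1-y)^\beta$ on $[0,1]$, taken positive at $y=0$.  In this
basis, multiplication by $y$ is tridiagonal.  Its diagonal entries are
$A_q+C_q$ and its off-diagonal entries are $-\sqrt{A_qC_{q+1}}$, where
$C_0=0$ and
\begin{align*}
  A_q&=\frac{(q+\alpha+1)(q+\alpha+\beta+1)}
  {(2q+\alpha+\beta+1)(2q+\alpha+\beta+2)},\\
  C_{q+1}&=\frac{(q+1)(q+\beta+1)}
  {(2q+\alpha+\beta+2)(2q+\alpha+\beta+3)}.
\end{align*}
This is the three-term recurrence in~\cite[\S4.5]{Sz}.  We use it with
$\alpha=d-2$.

\section{Partial-fraction identities}
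These identities are additive versions of the residue sums over
addable boxes used in~\cite{ST}.

\begin{Lemma}\label{pf}
  For distinct $x_1,\dots,x_N$ and any $y_1,\dots,y_{N-1}$,
  \[
    \frac{\prod_j(z+y_j)}{\prod_i(z+x_i)}=\sum_i\frac{c_i}{z+x_i},
    \qquad c_i=\frac{\prod_j(x_i-y_j)}{\prod_{j\ne i}(x_i-x_j)}.
  \]
  Moreover, $\sum_ic_i=1$ and $\sum_ic_ix_i=\sum_ix_i-\sum_jy_j$.
\end{Lemma}
The first formula follows by comparing residues, and the other two by
expanding at $z=\infty$.

\begin{Lemma}\label{loop-ineq}
  Let $x_1,\dots,x_s$ be distinct nonnegative integers with mean
  $\overline x$.  Then, for $z>0$,
  \[
    \prod_i\Bigl(1+\frac1{z+x_i}\Bigr)
    \ge1+\frac s{z+\overline x-(s-1)/2}.
  \]
\end{Lemma}
Indeed, the product equals $1+\sum_ic_i/(z+x_i)$, where
\[
  c_i=\prod_{j\ne i}\Bigl(1+\frac1{x_j-x_i}\Bigr)\ge0.
\]
Expanding at infinity gives $\sum_ic_i=s$ and
$\sum_ic_ix_i=s\overline x-s(s-1)/2$.  The assertion follows from
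Jensen's inequality.

\end{document}
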